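\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\epsilon}
\newcommand{\oC}{\overline{C}}

\title{Asymptotic Class Fairness: Only Singletons Stand in the Way}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that $m$ items are matched to $n$ agents who belong to classes, and that the utilities are drawn independently from a probability distribution.
We determine when class envy-freeness is compatible with efficiency, for all $m\ge n$ and all class sizes.
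With high probability, a class envy-free and Pareto optimal matching exists unless two single-agent classes have the same favorite item, in which case even non-wastefulness cannot be attained without envy.
Earlier guarantees required a small number of large classes.
We also show that a non-wasteful matching that is class envy-free up to one item exists with high probability, with no condition relating $m$, $n$, and the class sizes.
Both matchings can be found in polynomial time.
\end{abstract}

\section{Introduction}

When public housing or medical resources are assigned to individuals, fairness is often judged at the level of demographic groups.
\citet{BCEZ19} modeled this as a matching problem in which the agents are partitioned into \emph{classes} and each agent receives at most one item.
A class values a set of items by the best matching of these items to its members.
A matching is \emph{class envy-free} if no class would be better off with the items of another class.
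Since the empty matching has this property, one also asks for \emph{non-wastefulness}: an item that would benefit some class should not be left idle.

The two requirements can conflict, for instance when two classes compete for a single item.
Benabbou \textit{et al.}\ therefore relaxed the first one to \emph{class envy-freeness up to one item (CEF1)}, and showed that a non-wasteful CEF1 matching exists when utilities are binary.
For general utilities the question is, to our knowledge, still open.
A round-robin algorithm achieves non-wastefulness together with a $1/2$-approximation of CEF1 \citep{YI25}.

A different response to such conflicts, initiated for additive valuations by \citet{DGKPS14}, is to ask whether they occur in random instances.
\citet{YI25} took this approach to class fairness.
They proved that round-robin is class envy-free and non-wasteful with high probability, under conditions that call for spare items and for few classes, each of which grows with $n$.
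This leaves open what happens when the classes are numerous, small, or very different in size, or when there are just enough items to go around.
In this paper, we answer all of these questions.

\subsection{Our Contributions}

Each utility is drawn independently from a \emph{PDF-bounded} distribution $\cD$, that is, a distribution on $[0,1]$ whose density lies between two positive constants \citep{MS21}.
We say that an event occurs \emph{with high probability} if its probability tends to $1$ as $m\to\infty$, uniformly over the number of agents and the class sizes.
A class with exactly one member is called a \emph{singleton}.

Our main result shows that, once every agent can be given an item, there is only one obstacle to class envy-freeness.

\begin{theorem}\label{thm:main}
Let $\cD$ be PDF-bounded and $m\ge n$.
With high probability, the following statements are equivalent.
\begin{enumerate}
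\item[(i)] A class envy-free and non-wasteful matching exists.
\item[(ii)] A class envy-free and Pareto optimal matching exists.
\item[(iii)] No two singletons have the same favorite item.
\end{enumerate}
Moreover, there is a polynomial-time algorithm that, with high probability, finds a matching as in (ii) whenever (iii) holds.
\end{theorem}

The probability of existence is thus given by the birthday problem.

\begin{corollary}\label{cor:birthday}
Let $\cD$ be PDF-bounded and $m\ge n$, and let $\sigma$ be the number of singletons.
A class envy-free and non-wasteful matching exists with probability $e^{-\sigma^2/(2m)}+o(1)$.
In particular, it exists with high probability if and only if $\sigma=o(\sqrt m)$.
\end{corollary}

For example, $n$ singletons need $\omega(n^2)$ items, whereas $n/2$ classes of size two need only $n$ items.
The assumption $m\ge n$ cannot simply be removed, because a divisibility obstacle appears when items are scarce.

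\begin{theorem}\label{thm:scarce}
Let $\cD$ be PDF-bounded, and suppose that there are two classes of size $s$ each.
If $m$ is odd and $m\le s/(4\log^3 s)$, then with high probability, no matching is both class envy-free and non-wasteful.
\end{theorem}

Both obstacles disappear under CEF1.
Our last result gives a positive answer to the question of Benabbou \textit{et al.}\ for almost all instances, whatever the parameters.

\begin{theorem}\label{thm:cef1}
Let $\cD$ be PDF-bounded.
For any number of agents and any class sizes, a non-wasteful CEF1 matching exists with high probability and can be found in polynomial time.
If $m\ge n$, the matching is also Pareto optimal.
\end{theorem}

\subsection{Overview of Proofs}

We call $1-u$ the \emph{cost} of an agent--item pair with utility $u$.
Among matchings of a given size, maximizing utility is the same as minimizing cost, and in a random instance an optimal matching uses only very cheap pairs.
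To prove this last fact we adapt the expansion argument of \citet[Section~10]{Talagrand95}.

In our algorithm for \textbf{Theorem~\ref{thm:main}}, groups of classes take turns, with smaller classes going first.
Each group chooses a matching that is Pareto optimal for itself.
This ensures Pareto optimality overall and prevents envy toward later groups.
The remaining comparisons fall into three cases.
\begin{itemize}
\item \underline{Case I}: small classes.
If a small class envies another, then the two classes have several cheap items in common.
The graph of cheap pairs is so sparse that no two classes share three items, so only classes of size two can be envious.
The places where this can happen are $4$-cycles, which lie far apart.
We settle each of them in advance, and show that the other classes can still be matched cheaply.
\item \underline{Case II}: a large class and a smaller class.
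The large class receives more items.
Each additional item is worth a constant in expectation, while the random fluctuations vanish.
\item \underline{Case III}: large classes of equal size.
Here we need a strict gain from optimizing jointly.
We prove that the expected optimum of the random assignment problem is subadditive with a constant gap, and use Harris's inequality to show that another class's bundle is no better than a random one.
\end{itemize}

For \textbf{Theorem~\ref{thm:cef1}}, we first fix how many items each class receives and then apply the same tools.
Removing an item provides enough slack to make the argument of Case~III unnecessary.

\section{Preliminaries}

There are $n$ agents, partitioned into nonempty classes $N_1,\dots,N_k$ with $n_p=|N_p|$, and a set $M$ of $m$ items.
Agent $i$ has utility $u_i(j)$ and cost $c_i(j)=1-u_i(j)$ for item $j$.
The utilities are drawn independently from a fixed distribution $\cD$ whose density lies in $[\alpha,\beta]$ on $[0,1]$, where $0<\alpha\le\beta$.
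The density of a cost satisfies the same bounds.
With probability $1$, all utilities are positive and distinct sets of agent--item pairs have distinct total utilities.
We assume both properties from now on.

A \emph{matching} assigns each item to at most one agent and at most one item to each agent.
Given a matching, $B_p$ denotes the set of items assigned to class $p$, and $U_p$ the total utility of its members.
For $S\subseteq M$, let $v_p(S)$ be the maximum utility of a matching between $N_p$ and $S$.
The maximum is attained by a matching of size $\min\{n_p,|S|\}$.

Class $p$ \emph{envies} class $q\ne p$ if $U_p<v_p(B_q)$, and a matching is \emph{class envy-free} if there is no envy.
It is \emph{CEF1} if, for all $p\ne q$ with $B_q\neq\emptyset$, some $j\in B_q$ satisfies $U_p\ge v_p(B_q\setminus\{j\})$.
An item $j$ is \emph{wasted} if $v_p(B_p\cup\{j\})>v_p(B_p)$ for some class $p$, while $j$ is either unmatched or belongs to a bundle $B_q$ with $v_q(B_q\setminus\{j\})=v_q(B_q)$.
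A matching is \emph{non-wasteful} if no item is wasted.
It is \emph{Pareto optimal} if no matching gives every class at least as much utility and some class more.
Pareto optimality implies non-wastefulness, since we can move a wasted item and rematch within the classes involved.

\begin{lemma}\label{lem:turns}
Suppose that the classes are partitioned into groups that take turns.
Each group chooses a matching of its members to the available items that is Pareto optimal for the classes in the group.
Then the final matching is Pareto optimal, and no class envies a class in a later group.
\end{lemma}

\begin{proof}
If $p$ envied a class $q$ in a later group, rematching $p$ into $B_q$ would have been a Pareto improvement for the group of $p$.
Next, consider a matching that gives every class at least as much utility as ours.
If it agrees with ours on all groups before some group, then for this group it uses only items that were available at its turn.
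It therefore gives each class in the group the same utility as ours, and so consists of the same pairs.
By induction, the two matchings coincide.
\end{proof}

Logarithms are natural unless a base is given.
Constants in asymptotic notation may depend on $\cD$ and on a fixed parameter $\eps>0$, and on nothing else.
We assume throughout that $m$ is sufficiently large.

\subsection{Probabilistic Inequalities}

We use three standard results.

\begin{lemma}[\citealp{McDiarmid89}]\label{lem:mcd}
Let $Z$ be a function of $a$ independent random variables such that changing any one variable changes $Z$ by at most $\tau$.
Then $\Pr[|Z-\E[Z]|\ge x]\le 2\exp(-2x^2/(a\tau^2))$ for all $x>0$.
\end{lemma}

\begin{lemma}[\citealp{Hoeffding63}]\label{lem:hoeffding}
Let $Z$ be the sum of $s$ numbers sampled uniformly without replacement from a list of numbers in $[0,\tau]$.
Then $\Pr[Z-\E[Z]\ge x]\le\exp(-2x^2/(s\tau^2))$ for all $x>0$.
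\end{lemma}

\begin{lemma}[\citealp{Harris60}]\label{lem:harris}
Let $A$ be an increasing event and $D$ a decreasing event, determined by finitely many independent real random variables.
Then $\Pr[A\cap D]\le\Pr[A]\Pr[D]$.
\end{lemma}

\subsection{Random Assignments}

Lemmas~\ref{lem:expander}--\ref{lem:conc} follow the method of \citet{Talagrand95}, who treated square matrices with uniform entries.
We give proofs because we need rectangular matrices, quotas, and the freedom to delete vertices.
Define
\[
\theta_b=\frac{\log^2 b}{b},\qquad \tau_b=\frac{3\log^3 b}{b},\qquad h_b=\Big\lfloor\frac{b}{20}\Big\rfloor .
\]
For large $b$, we have
\begin{equation}\label{eq:tau}
(2\lceil\log_2 h_b\rceil+1)\,\theta_b<\tau_b .
\end{equation}

\begin{definition}
A bipartite graph with $a$ rows and $b\ge a$ columns as its vertices is an \emph{$(h,d)$-expander} if the following conditions hold.
\begin{enumerate}
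\item[(E1)] Every set $S$ of at most $h$ rows has at least $d|S|$ neighbors.
\item[(E2)] There is an edge between any set of $h$ rows and any set of $h$ columns.
\item[(E3)] If $b-a<h$, then every set $S$ of at most $h$ columns has at least $d|S|$ neighbors.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:expander}
In an $a\times b$ matrix of independent costs with $a\le b$, the entries that are at most $\theta_b$ form an $(h_b,6)$-expander with probability $1-b^{-\omega(1)}$.
\end{lemma}

\begin{proof}
Each edge is present independently with probability at least $\alpha\theta_b$.
Suppose that a set of $x\le h_b$ vertices violates (E1) or (E3).
The opposite side has at least $19b/20$ vertices.
All neighbors lie in some set of $6x\le 3b/10$ of them, which leaves at least $b/2$ non-neighbors.
A union bound shows that the probability of such a violation is at most
\[
2\sum_{x\ge1}b^{7x}e^{-\alpha\theta_b xb/2}=2\sum_{x\ge 1}\big(b^7e^{-(\alpha/2)\log^2 b}\big)^x=b^{-\omega(1)}.
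\]
Condition (E2) fails with probability at most $4^b\exp(-\alpha\theta_bh_b^2)=b^{-\omega(1)}$.
\end{proof}

The next lemma is deterministic and holds for arbitrary nonnegative costs.
Given \emph{quotas} $t_p\le n_p$ for some of the classes, a matching of these classes \emph{meets the quotas} if exactly $t_p$ members of each class $p$ are matched.
A set of \emph{representatives} is a set consisting of exactly $t_p$ members of each such class.

\begin{lemma}\label{lem:cheap}
Let $R$ be a set of representatives and $I$ a set of at least $|R|$ items.
Suppose that the pairs in $R\times I$ of cost at most $\theta$ form an $(h,2)$-expander $H$, where $h\ge1$.
In a minimum-cost matching into $I$ that meets the quotas, every pair has cost at most $(2\lceil\log_2h\rceil+1)\theta$.
\end{lemma}

\begin{proof}
Let each matched representative stand for herself, and let the unmatched representatives stand for the matched non-representatives of their class, one for each.
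Write $\pi(x)$ for the item of the agent for whom $x\in R$ stands.
If we unmatch that agent and match $x$ instead, the quotas are still met.

Draw an arc $x\to y$ whenever $x$ is adjacent to $\pi(y)$ in $H$.
Fix $i\in R$, let $c$ be the cost of the matched pair containing $\pi(i)$, and let $\ell=\lceil\log_2h\rceil$.
Let $S_t$ be the set of representatives reachable from $i$ along at most $t$ arcs.

If some vertex of $S_\ell$ is adjacent to an unmatched item, we shift the items along a shortest path from $i$ to that vertex.
This removes the pair of cost $c$ and adds at most $\ell+1$ edges of $H$.
By optimality, $c\le(\ell+1)\theta$.

Otherwise, (E1) gives $|S_t|\ge\min\{2^t,h\}$ for all $t\le \ell$, so $|S_\ell|\ge h$.
By (E2), fewer than $h$ items are non-neighbors of $S_\ell$, and hence fewer than $h$ items are unmatched.
Thus (E3) applies.
It shows in the same way that the set $T_\ell$ of representatives from which $i$ is reachable along at most $\ell$ arcs has size at least $h$.
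By (E2), there is an arc from $S_\ell$ to $T_\ell$.
Consequently, $i$ lies on a directed cycle (possibly a loop) of length at most $2\ell+1$.
Shifting the items along this cycle shows that $c\le(2\ell+1)\theta$.
\end{proof}

For $1\le a\le b$, let $C(a,b)$ be the minimum cost of matching all rows in an $a\times b$ matrix of independent costs, and let $\oC(a,b)=\E[C(a,b)]$.

\begin{lemma}\label{lem:conc}
Fix $\eps>0$.
With probability $1-b^{-\omega(1)}$, the optimal matching uses only entries that are at most $\tau_b$, and $|C(a,b)-\oC(a,b)|\le\eps$.
In particular, $\oC(b,b)=O(\log^3b)$.
\end{lemma}

\begin{proof}
The first claim follows from Lemmas~\ref{lem:expander} and~\ref{lem:cheap} and \eqref{eq:tau}, and it implies the bound on $\oC(b,b)$.
Let $C'$ be the optimum after each cost $c$ is replaced by $\min\{c,\tau_b\}$.
On the event of Lemma~\ref{lem:expander}, Lemma~\ref{lem:cheap} also applies to the truncated costs.
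Their optimum then uses no truncated entry, so $C'=C(a,b)$.
Since both quantities lie in $[0,b]$, their expectations differ by $b^{-\omega(1)}$.
Finally, changing one row changes $C'$ by at most $\tau_b$.
By Lemma~\ref{lem:mcd},
\[
\Pr[|C'-\E[C']|\ge\eps/2]\le2\exp\big(-\eps^2/(2b\tau_b^2)\big)=b^{-\omega(1)}.\qedhere
\]
\end{proof}

For $0\le t\le s$, let $W(s,t)$ be the expected value of a fixed set of $t$ items to a class of size $s$.
Thus $W(s,0)=0$, and $W(s,t)=t-\oC(t,s)$ for $t\ge1$.

\begin{lemma}\label{lem:fresh}
Fix $\eps>0$.
If $S$ is a fixed set of at most $n_p$ items, then $|v_p(S)-W(n_p,|S|)|\le\eps$ with probability $1-n_p^{-\omega(1)}$.
Moreover, $W(s,t+1)\ge W(s,t)+\alpha/2$ for all $t<s$.
\end{lemma}

\begin{proof}
The first claim is Lemma~\ref{lem:conc} with the items as rows.
For the second, match $t$ items optimally and give one more item to the first unmatched member.
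Her utility for it has distribution $\cD$, whose mean is at least $\int_0^1\alpha x\,dx=\alpha/2$.
\end{proof}

We now show that classes of equal size gain a constant by pooling their items.
For uniform costs this follows from the $\zeta(2)$ limit of \citet{Aldous01}.
We argue by coupling instead, which works for every PDF-bounded distribution.
Let $\gamma=1/(30\beta)$.

\begin{lemma}\label{lem:gap}
For all sufficiently large $s$, all $r\ge2$, and all $b\ge rs$, we have $\oC(rs,b)/r\le\oC(s,s)-\gamma$.
\end{lemma}

\begin{proof}
It suffices to prove that
\begin{equation}\label{eq:double}
\oC(2s,2s)\le2\,\oC(s,s)-\frac1{10\beta}.
\end{equation}
Indeed, we may discard all but $rs$ columns and use $\lfloor r/2\rfloor\ge r/3$ diagonal blocks of size $2s$, together with one block of size $s$ if $r$ is odd.

Let $F$ be the cumulative distribution function of a cost.
Write the entries of a $2s\times2s$ matrix as $F^{-1}(X_{ij})$, where the $X_{ij}$ are independent and uniform on $[0,1]$.
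Split the rows into sets $P$ and $Q$ of size $s$, and let $\eta=1/s$.
By default, column $j\in\{1,\dots,s\}$ goes to $P$ and column $j+s$ goes to $Q$.
Let $J$ be the set of indices $j\le s$ such that
\[
X_{ij}>\eta\ \text{ for all }i\in P\qquad\text{and}\qquad X_{i,j+s}>\eta\ \text{ for all }i\in Q .
\]
For every $j\in J$, we exchange the two columns.
Note that $\E[|J|]=s(1-1/s)^{2s}\ge s/16$.

Let $X$ be the default $s\times s$ block of $P$, and let $X'$ be its block after the exchanges, with column $j+s$ in position $j$ for $j\in J$.
Obtain $X''$ from $X$ by replacing every entry $x$ in the columns of $J$ by $(x-\eta)/(1-\eta)$.
Conditional on $J$, the blocks $X'$ and $X''$ have the same distribution.
Indeed, they agree outside $J$, and in both of them the entries in the columns of $J$ are uniform on $[0,1]$, independently of each other and of the remaining columns.

Take the optimal matching for the costs $F^{-1}(X)$, and let $x_j$ be the entry of $X$ that it uses in column $j$.
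For $j\in J$, passing to $X''$ lowers this entry by $\eta(1-x_j)/(1-\eta)\ge\eta(1-x_j)$.
Since the density is at most $\beta$, the corresponding cost drops by at least $\eta(1-x_j)/\beta$.
For the same reason, $x_j\le\beta F^{-1}(x_j)$.
The exchanges therefore lower the expected optimum of $P$ by at least
\[
\frac{\eta}{\beta}\,\E\Big[\sum_{j\in J}(1-x_j)\Big]\ \ge\ \frac1{\beta s}\Big(\frac s{16}-\beta\,\oC(s,s)\Big)\ \ge\ \frac1{20\beta},
\]
where the last step holds for large $s$ by Lemma~\ref{lem:conc}.
The same bound holds for $Q$, and \eqref{eq:double} follows.
\end{proof}

\subsection{Cheap Items of Small Classes}\label{sec:small}

A class is \emph{small} if its size is at most $s_0=m^{1/30}$, and \emph{large} otherwise.
In this subsection, we fix a collection of at most $m$ small classes with positive quotas $t_p$, and a set $I$ of $b$ items, where $m/2\le b\le m$ and $\sum_pt_p\le b$.
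We also fix a set $R$ of representatives.
Let $\lambda=s_0\tau_b$, so that $2\theta_b\le\lambda<1$.

We use two graphs.
The graph $H$ consists of the pairs in $R\times I$ of cost at most $\theta_b$.
The bipartite multigraph $G$ has the classes and the items of $I$ as its vertices, with one edge between $p$ and $j$ for each $i\in N_p$ such that $c_i(j)\le\lambda$.
Every edge of $H$ gives an edge of $G$.
A \emph{square} is a cycle of length four in $G$; it consists of two classes and two items.

\begin{lemma}\label{lem:regular}
With high probability, $H$ is an $(h_b,6)$-expander and $G$ has the following properties.
\begin{enumerate}
\item[(G1)] Any two classes have at most two common neighbors.
\item[(G2)] Any two distinct squares are at distance at least five.
\item[(G3)] A class that lies on a square has no parallel edges.
\end{enumerate}
\end{lemma}

\begin{proof}
The claim about $H$ is Lemma~\ref{lem:expander}.
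A violation of (G1), (G2), or (G3) yields a connected subgraph with at most $11$ vertices that contains two distinct cycles.
Hence some set of $v\le11$ vertices spans at least $v+1$ edges.
There are at most $(2m)^v$ choices for the vertices and $(v^2s_0)^{v+1}$ choices for the agent--item pairs giving the edges.
Each pair is an edge independently with probability at most $\beta\lambda$.
The probability of a violation is therefore at most
\[
\sum_{v\le11}(2m)^v(v^2s_0\beta\lambda)^{v+1}=O\Big(\frac{(m^{1/15}\log^3m)^{12}}{m}\Big)=o(1).\qedhere
\]
\end{proof}

Our algorithms serve some of the classes on squares ahead of the others.
The following lemma shows that this does little harm, however those classes are chosen.

\begin{lemma}\label{lem:complete}
Assume the conclusion of Lemma~\ref{lem:regular}.
Suppose that some classes, each lying on a square and having quota at most two, have been matched along edges of $G$ so that their quotas are met.
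Match the other classes to the remaining items of $I$ at minimum cost, subject to their quotas.
Then each of these other classes has total cost at most $\lambda$.
\end{lemma}

\begin{proof}
Delete from $H$ the representatives and the items of the classes already served.
This removes equally many rows and columns, and each square accounts for at most four of each.
If a class were adjacent in $G$ to deleted items from two different squares, these squares would be at distance at most four, contradicting (G2).
Similarly, no item is adjacent to served classes from two different squares.
Thus every remaining vertex of $H$ loses at most four neighbors, and what remains is an $(h_b,2)$-expander.
By Lemma~\ref{lem:cheap} and \eqref{eq:tau}, every new pair costs at most $\tau_b$.
Each class has at most $s_0$ such pairs.
\end{proof}

\section{Class Envy-Freeness}

This section contains the proofs of Theorems~\ref{thm:main} and~\ref{thm:scarce} and Corollary~\ref{cor:birthday}.

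\subsection{Non-Existence}

\begin{lemma}\label{lem:collision}
If two singletons have the same favorite item, then no matching is both class envy-free and non-wasteful.
\end{lemma}

\begin{proof}
At least one of the two singletons does not receive the item.
If the item is matched, this singleton envies the class that holds it.
Otherwise, the item is wasted.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:scarce}]
Apply Lemma~\ref{lem:conc} to each class, with the items as rows.
With high probability, each class can match all $m$ items at a total cost of at most $m\tau_s<1$.
In that case, $v_p(S)>|S|-1$ for both classes $p$ and all $S\subseteq M$.
Since $m<s$, both classes always have unmatched members, so a non-wasteful matching must match every item.
As $m$ is odd, we may name the classes so that $|B_p|\le|B_q|-1$.
Then $U_p\le|B_q|-1<v_p(B_q)$.
\end{proof}

\subsection{Existence}

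We begin with large classes of equal size.

\begin{lemma}\label{lem:equal}
Fix $\eps>0$.
Suppose that $r\ge1$ classes of size $s$ are matched to a fixed set of $b\ge rs$ items so as to maximize their total utility.
Let $p$ be one of these classes and, if $r\ge2$, let $q$ be another.
With probability $1-s^{-\omega(1)}$, the following statements hold.
\begin{enumerate}
\item[(a)] If $r=1$, then $U_p\ge W(s,s)-\eps$.
\item[(b)] If $r\ge2$, then $U_p\ge W(s,s)+\gamma-\eps$ and $v_p(B_q)\le W(s,s)+\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from Lemma~\ref{lem:fresh}, applied to any $s$ of the items.
Suppose that $r\ge2$.

By Lemma~\ref{lem:conc}, with probability $1-b^{-\omega(1)}$ the total cost is at most $\oC(rs,b)+\eps/2$ and each matched pair costs at most $\tau_b$.
This event depends only on the unordered collection of rows of the cost matrix.
Given this collection, the rows are assigned to the agents in uniformly random order.
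The costs paid by class $p$ thus form a uniform sample of $s$ of the $rs$ matched costs.
By Lemma~\ref{lem:hoeffding}, their sum exceeds its conditional mean by more than $\eps/2$ with probability at most $\exp(-\eps^2/(2s\tau_b^2))=b^{-\omega(1)}$.
Outside these failure events, Lemma~\ref{lem:gap} gives
\[
U_p\ge s-\frac{\oC(rs,b)}r-\eps\ge s-\oC(s,s)+\gamma-\eps=W(s,s)+\gamma-\eps .
\]

For the last inequality in (b), fix a matching $\pi$ that covers all $rs$ agents.
Let $A_\pi$ be the event that $\pi$ is optimal.
Let $D_\pi$ be the event that class $p$ values the items that $\pi$ gives to $q$ at more than $W(s,s)+\eps$.
Condition on the costs of the pairs in $\pi$.
The event $A_\pi$ is increasing in the other costs.
The event $D_\pi$ is decreasing in them, and it does not depend on the costs of the pairs in $\pi$.
Applying Lemma~\ref{lem:harris} and removing the conditioning, we obtain $\Pr[A_\pi\cap D_\pi]\le\Pr[A_\pi]\Pr[D_\pi]$.
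By Lemma~\ref{lem:fresh}, $\Pr[D_\pi]=s^{-\omega(1)}$.
Summing over $\pi$ completes the proof, since $\sum_\pi\Pr[A_\pi]=1$.
\end{proof}

We turn to classes of size two.
Consider the setting of Section~\ref{sec:small} with $t_p=n_p\ge2$ for every class, and assume the conclusion of Lemma~\ref{lem:regular}.
Here, favorite items are taken within $I$.
Every agent has at least six neighbors in $H$, so her two best items are joined to her class in $G$.
If a class $p$ of size two lies on a square, then by (G3) its members have distinct favorites; let $T_p$ be the set of these two items.

Take a square with classes $p,q$ and items $x,y$, where $n_p=2$.
We \emph{settle} it by the first rule that applies.
\begin{enumerate}
\item[(R1)] If $n_q\ge3$ or $T_p\ne\{x,y\}$, give both members of $p$ their favorites.
\item[(R2)] If $T_q\ne\{x,y\}$, give both members of $q$ their favorites.
\item[(R3)] Otherwise, each of $x$ and $y$ is the favorite of one member of each class.
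A \emph{split} gives $x$ to such a member of one class and $y$ to such a member of the other class, and gives the remaining two members their second-best items.
Of the two splits, choose the one with the larger total utility.
\end{enumerate}

\begin{lemma}\label{lem:settle}
These rules assign no item twice and use only pairs of cost at most $\theta_b$.
For each square, the chosen matching is Pareto optimal for the classes that it serves, among all their matchings into $I$.
\end{lemma}

\begin{proof}
Every served agent receives one of her two best items, which costs her at most $\theta_b$.
By (G2), different squares use different items.
Under (R3), the second-best items of the four members lie outside $\{x,y\}$ by (G3), and they are distinct by (G1) and (G3).
Hence the splits are valid matchings.

Pareto optimality is clear for (R1) and (R2).
For (R3), a class in which no member receives her favorite is worse off than under either split.
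A Pareto improvement must therefore give a favorite to one member of each class.
Its total utility is then at most that of the corresponding split, and so at most that of the chosen split.
This is a contradiction.
\end{proof}

The complete procedure is Algorithm~\ref{alg:cef}.
If a step cannot be carried out, the algorithm reports failure.
It runs in polynomial time, since it only searches for squares and solves assignment problems.

\begin{algorithm}[ht]
\caption{Matching for Class Envy-Freeness}\label{alg:cef}
\begin{algorithmic}[1]
\State Give each singleton its favorite item, and let $I$ be the set of remaining items.
\State Build $G$ for the small classes of size at least two and the items in $I$.
\State Settle every square that contains a class of size two.\label{line:settle}
\State Jointly match the unserved small classes to available items with maximum total utility.\label{line:small}
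\For{each class size $s>s_0$, in increasing order}
\State Jointly match the classes of size $s$ to available items with maximum total utility.
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Statement (ii) implies (i), and (i) implies (iii) by Lemma~\ref{lem:collision}.
It remains to show that the probability that (iii) holds while Algorithm~\ref{alg:cef} fails to return a matching as in (ii) is $o(1)$.

The favorites of the $\sigma$ singletons are independent and uniform on $M$.
If $\sigma>m^{3/5}$, then (iii) has probability at most $e^{-\sigma(\sigma-1)/(2m)}=o(1)$, and we are done.
Otherwise, condition on the utilities of the singletons and assume (iii).
The set $I$ is now fixed and has at least $m/2$ items.
The conclusion of Lemma~\ref{lem:regular} holds with high probability, and we assume it as well.

Since $m\ge n$, there are enough items at every turn.
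By Lemma~\ref{lem:settle}, the algorithm has the form described in Lemma~\ref{lem:turns}.
Its output is thus Pareto optimal, and no class envies a class served later.
The singletons hold their favorite items and envy nobody.
We now consider the other classes.

\smallskip\noindent
\underline{Case I}: $p$ is small and $n_p\ge2$.
By Lemmas~\ref{lem:settle} and~\ref{lem:complete}, every such class has total cost at most $\lambda$.
In particular, it is adjacent in $G$ to all of its items.
Since $U_p\ge n_p-\lambda>1$, class $p$ does not envy a singleton.
Large classes are served later, so it does not envy them either.

Suppose that $p$ envies a small class $q$ with $n_q\ge2$.
Then $v_p(B_q)>n_p-\lambda>n_p-1$, so all members of $p$ can be matched into $B_q$ at a total cost below $\lambda$.
Hence $B_q$ contains $n_p$ common neighbors of $p$ and $q$.
By (G1), we have $n_p=2$, and these two items $x,y\in B_q$ form a square with $p$ and $q$.
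This square was settled in Line~\ref{line:settle}.
If only $p$ was served, then its members hold their favorites in $I$, so it cannot envy $q$.
If only $q$ was served, then $B_q=T_q$ is a set of two items different from $\{x,y\}$.
If both were served, then $B_q$ contains only one of $x$ and $y$.
Each possibility gives a contradiction.

\smallskip\noindent
For the remaining cases, let $p$ be large, $s=n_p$, and $\eps=\min\{\alpha/2,\gamma\}/3$.
Condition on the utilities of all classes of size less than $s$.
This fixes their bundles and the items available to the classes of size $s$, without revealing any utility of the latter.

\smallskip\noindent
\underline{Case II}: $n_q<s$.
By Lemmas~\ref{lem:fresh} and~\ref{lem:equal}, with probability $1-s^{-\omega(1)}$,
\[
v_p(B_q)\le W(s,n_q)+\eps\le W(s,s)-\alpha/2+\eps<W(s,s)-\eps\le U_p .
\]

\noindent
\underline{Case III}: $n_q=s$ and $q\ne p$.
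By Lemma~\ref{lem:equal}, with probability $1-s^{-\omega(1)}$,
\[
v_p(B_q)\le W(s,s)+\eps<W(s,s)+\gamma-\eps\le U_p .
\]

Since $s>m^{1/30}$, each of these failure probabilities is $m^{-\omega(1)}$.
A union bound over the at most $m^2$ pairs of classes completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:birthday}]
Statement (iii) has probability $\prod_{i=0}^{\sigma-1}(1-i/m)$.
If $\sigma>m^{3/5}$, both this product and $e^{-\sigma^2/(2m)}$ are $o(1)$.
Otherwise, the logarithm of the product is
\[
-\frac{\sigma^2}{2m}+O\Big(\frac{\sigma}{m}+\frac{\sigma^3}{m^2}\Big)=-\frac{\sigma^2}{2m}+o(1).
\]
The claim now follows from Theorem~\ref{thm:main}.
\end{proof}

\section{Class Envy-Freeness up to One Item}

We now prove Theorem~\ref{thm:cef1}, for which $m$ may be smaller than $n$.

\subsection{Quotas}

Order the classes so that $n_1\le\dots\le n_k$.
If $m\ge n$, let $t_p=n_p$ for all $p$.
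Otherwise, let $t$ be the largest integer with $\sum_p\min\{n_p,t\}\le m$, and let $\rho=m-\sum_p\min\{n_p,t\}$.
By the maximality of $t$, more than $\rho$ classes have size greater than $t$.
Give the last $\rho$ classes the quota $t+1$, and every other class the quota $\min\{n_p,t\}$.
In both cases, the following properties hold.
\begin{enumerate}
\item[(Q1)] We have $t_p\le n_p$ for all $p$, and $\sum_pt_p=\min\{m,n\}$.
\item[(Q2)] We have $t_1\le\dots\le t_k$.
\item[(Q3)] If $t_p<n_p$, then $t_q\le t_p+1$ for all $q$.
\end{enumerate}

If $m<n$, every matching that meets the quotas is non-wasteful.
Indeed, all items are matched, and since $|B_p|\le n_p$, removing any item from $B_p$ strictly lowers $v_p$.
If $t_1=0$, then all quotas are at most one, so any such matching is also CEF1.
We may therefore assume that all quotas are positive, which implies that $k\le m$.

\subsection{Existence}

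We use the setting of Section~\ref{sec:small} with all small classes and $I=M$.
The procedure is Algorithm~\ref{alg:cef1}.
Each of its optimization steps is a minimum-cost flow problem, so it runs in polynomial time.

\begin{algorithm}[ht]
\caption{Matching for CEF1}\label{alg:cef1}
\begin{algorithmic}[1]
\For{each small class with quota one that lies on a square of $G$}
\State Match the best pair consisting of one of its members and an available item.\label{line:early}
\EndFor
\State Jointly match the other small classes to available items at minimum cost, meeting their quotas.\label{line:joint}
\For{each large class $p$, in increasing order of index}
\State Match exactly $t_p$ members of $p$ to available items at minimum cost.
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:cef1}]
By (Q1), there are enough items at every turn.
If $m<n$, the output is non-wasteful, as noted above.
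If $m\ge n$, each turn maximizes the total utility of its group, so the output is Pareto optimal by Lemma~\ref{lem:turns}.

To prove CEF1, assume the conclusion of Lemma~\ref{lem:regular}.
We first check by induction that Line~\ref{line:early} uses only edges of $G$.
The representative of the current class has at least six neighbors in $H$.
By (G2) and the induction hypothesis, only the other class on the same square can have taken one of them.
A pair of cost at most $\theta_b$ is therefore available.
Lemma~\ref{lem:complete} now shows that every class served in Line~\ref{line:joint} has total cost at most $\lambda$.

Fix distinct classes $p$ and $q$.
If $q$ is served in Line~\ref{line:early}, then $|B_q|=1$ and there is nothing to prove.
Otherwise, one of three cases applies.

\smallskip\noindent
\underline{Case I}: $q$ is served after $p$.
Let $j\in B_q$.
By (Q3), an optimal matching of $p$ into $B_q\setminus\{j\}$ has at most $t_p$ pairs.
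Using items of $B_p$, we can extend it to exactly $t_p$ pairs without lowering its utility.
Class $p$ could have used this matching at its turn without affecting the rest of its group.
Hence $v_p(B_q\setminus\{j\})\le U_p$.

\smallskip\noindent
\underline{Case II}: $p$ and $q$ are both served in Line~\ref{line:joint}.
Suppose that $v_p(B_q\setminus\{j\})>U_p\ge t_p-\lambda$ for every $j\in B_q$.
By (Q3), an optimal matching of $p$ into $B_q\setminus\{j\}$ has at most $t_p$ pairs.
Since $\lambda<1$, it has exactly $t_p$ pairs, and their total cost is below $\lambda$.
Thus $B_q\setminus\{j\}$ contains $t_p$ neighbors of $p$ for every $j\in B_q$.
Taking $j$ to be one of these neighbors, we see that $B_q$ contains at least $t_p+1$ of them.
They are also neighbors of $q$.
By (G1), we have $t_p=1$, and $p$ lies on a square.
But then $p$ would have been served in Line~\ref{line:early}, a contradiction.

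\smallskip\noindent
\underline{Case III}: $p$ is large and $q$ is served before $p$.
Condition on the utilities of all classes served before $p$.
Let $S$ be $B_q$ without its lowest-indexed item, so that $|S|\le t_p-1$ by (Q2).
Let $T$ consist of the $t_p$ lowest-indexed items available to $p$.
Both sets are now fixed.
By Lemma~\ref{lem:fresh} with $\eps=\alpha/5$, with probability $1-n_p^{-\omega(1)}=1-m^{-\omega(1)}$,
\[
v_p(S)\le W(n_p,t_p)-\alpha/2+\eps<W(n_p,t_p)-\eps\le v_p(T)\le U_p .
\]

A union bound over the at most $m^2$ pairs in Case~III shows that the output is CEF1 with high probability.
\end{proof}

\section{Discussion}

We have determined the limiting probability that a class envy-free and non-wasteful matching exists, for all class sizes and all $m\ge n$.
It depends only on the number of singletons relative to $\sqrt m$, and it does not change if we ask for Pareto optimality instead of non-wastefulness.
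The efficiency requirement is what makes singletons difficult.
If useful items may be discarded, then $(e+\eps)n$ items suffice for an envy-free assignment to $n$ individual agents \citep{MS21}.

Two questions remain.
First, when $m<n$, we have established CEF1 but have not characterized exact class envy-freeness.
Theorem~\ref{thm:scarce} shows that any characterization must take divisibility into account.
Second, Theorem~\ref{thm:cef1} concerns random instances only.
It does not decide whether a non-wasteful CEF1 matching exists in every instance.

\end{document}
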